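\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{facta}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbf T}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\rm E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hm}{{\mathcal H}}
\newcommand{\Cone}{{\mathcal C}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Sharp radial oscillation]
{Sharp estimates for the radial oscillation of harmonic functions in the Korenblum class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyubarskii and Malinnikova proved an upper law of the iterated logarithm for
weighted radial averages of harmonic functions of logarithmic growth. We show
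that the best constant in this law is $2$, and we find the sharp growth of the
exponential means and the sharp size of the exceptional sets. One function is
extremal in all these problems. We also prove an exact law for each individual
function and each doubling majorant. For the logarithmic majorant, half of this
law survives under a one-sided growth condition.
\end{abstract}

\maketitle

\section{Introduction and main results}

This article concerns the Korenblum class $\K$ \cite{K} of real harmonic
functions in the unit disk $\D$ such that $u(z)\le\log\frac e{1-|z|}$. By a
theorem of Kahane and Katznelson \cite{KK}, such a function may tend to infinity
along almost every radius. Growth at the rate of the majorant, however, is
possible only along a very small set of radii \cite{BLMT}.

Put $L(r)=\log\frac1{1-r}$ and $\Psi(t)=\sqrt{t\log\log t}$. To measure the
cancellation along a radius, Lyubarskii and Malinnikova \cite{LM} introduced the
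average
\[
I_u(R,\phi)=\int_{1/2}^R\frac{u(re^{i\phi})}{(1-r)L(r)^2}\,dr,\qquad \tfrac12\le R<1.
\]
Under the two-sided condition
\begin{equation}\label{eq:two}
|u(z)|\le\log\frac e{1-|z|},\qquad z\in\D,
\end{equation}
the trivial bound is $|I_u|\le\log L(R)+O(1)$. The main theorem of \cite{LM}
says that, for some constant $K$, one has $\limsup I_u/\Psi(\log L(R))\le K$
almost everywhere and $\int I_u^2\,d\phi\le K\log L(R)$. The first estimate was
extended to gap series in general growth spaces by Eikrem \cite{E}, to doubling
majorants in a half-space by Eikrem, Malinnikova and Mozolyako \cite{EMM}, and
to Lipschitz domains and local growth conditions by Mozolyako \cite{Mo}. The
constants in these results are not specified and, as far as we know, lower
bounds were available only for gap series.

Our first result is the sharp form of the theorem of \cite{LM}. We write
$a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$.

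\begin{theorem}\label{th:main}
Let $u$ be harmonic in $\D$ and satisfy \eqref{eq:two}. Then
\begin{gather}
\limsup_{R\nearrow1}\frac{|I_u(R,\phi)|}{\Psi(\log L(R))}\le2
\quad\text{for almost every }\phi,\label{eq:lil}\\
\frac1{2\pi}\int_{-\pi}^\pi I_u(R,\phi)^2d\phi\le2\log L(R)+C,\label{eq:mean}
\end{gather}
and, for every real $\lambda$,
\begin{equation}\label{eq:exp}
\int_{-\pi}^\pi e^{\lambda I_u(R,\phi)}d\phi\le C_\lambda L(R)^{\Lambda(\lambda)},
\qquad \Lambda(\lambda)=\sqrt{\lambda^2+\tfrac14}-\tfrac12.
\end{equation}
There is a harmonic function $u_*$ satisfying \eqref{eq:two} for which
\eqref{eq:lil} is an equality almost everywhere, the ratio of the two sides of
\eqref{eq:mean} tends to $1$, and the two sides of \eqref{eq:exp} are comparable
for each $\lambda$.
\end{theorem}

We can also say exactly how many radii may fail to oscillate. Let $\Hm_\beta$ be
the Hausdorff measure with gauge function $t(\log\frac1t)^\beta$, and let
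\[
E_a(u)=\Big\{\phi:\ \limsup_{R\nearrow1}\frac{I_u(R,\phi)}{\log L(R)}\ge a\Big\},
\qquad \beta(a)=\frac{1-\sqrt{1-a^2}}2.
\]

\begin{theorem}\label{th:sets}
Let $0<a\le1$. If a harmonic function $u$ satisfies \eqref{eq:two}, then
$\Hm_\beta(E_a(u))=0$ for every $\beta<\beta(a)$. On the other hand,
$\Hm_{\beta(a)}(E_a(u_*))=\infty$.
\end{theorem}

Behind \eqref{eq:lil} there is an equality which holds for each individual
function. The oscillation along a radius is governed by the following integral
over the same radius:
\[
S_u(R,\phi)=\int_{1/2}^R\frac{u(re^{i\phi})^2}{(1-r)L(r)^3}\,dr.
\]
It is shown in \cite{LM} that, for $u\in\K$, the average $I_u$ may grow like
$\log L(R)$ almost everywhere. Thus \eqref{eq:lil} fails in $\K$. Nevertheless,
an estimate from below holds in the whole class.

\begin{theorem}\label{th:K}
Let $u\in\K$ and $a_\pm(\phi)=\limsup_{r\nearrow1}(\pm u(re^{i\phi}))/L(r)$.
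The following statements hold for almost every $\phi$.

{\rm(a)} If $S_u(1,\phi)<\infty$, then $I_u(\cdot,\phi)$ is bounded from below.
Otherwise
\[
\liminf_{R\nearrow1}\frac{I_u(R,\phi)}{\Psi(S_u(R,\phi))}\ge-2.
\]

{\rm(b)} Suppose that $a_-(\phi)<\infty$. If $S_u(1,\phi)<\infty$, then
$I_u(R,\phi)$ has a finite limit. Otherwise
\[
\limsup_{R\nearrow1}\frac{I_u(R,\phi)}{\Psi(S_u(R,\phi))}=2,\qquad
\liminf_{R\nearrow1}\frac{I_u(R,\phi)}{\Psi(S_u(R,\phi))}=-2.
\]
In both cases $a_\pm\ge0$, and the upper limit in \eqref{eq:lil} is at most
$2\sqrt{a_+a_-}$.
\end{theorem}

We deduce part (b) from a local result for all the majorants considered in
\cite{EMM}. A \emph{weight} is a continuous non-increasing function $v$ on
$(0,\infty)$ with $v(0+)=\infty$ and $v=1$ on $[1,\infty)$. It is
\emph{doubling} if $v(y)\lesssim v(2y)$. It has \emph{index} $\alpha\ge0$ if
$v(\lambda y)/v(y)\to\lambda^{-\alpha}$ as $y\to0$ for each $\lambda>0$; such a
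weight is doubling. Put $\omega=1/v$. For $u$ harmonic in $\R^{d+1}_+$ let
\begin{gather*}
I(x,\delta)=\int_\delta^1u(x,y)\,d\omega(y),\qquad
S(x,\delta)=\int_\delta^1u(x,y)^2\omega(y)\,d\omega(y),\\
V(x,\delta)=\int_\delta^1\!\!\int_\delta^1
u\Big(x,\frac{y_1+y_2}2\Big)^2d\omega(y_1)\,d\omega(y_2).
\end{gather*}

\begin{theorem}\label{th:gen}
Let $v$ be a doubling weight and let $u$ be harmonic in $\R^{d+1}_+$. For almost
every $x$ such that $u/v$ is bounded in some truncated vertical cone with vertex
$x$, either $V(x,0)<\infty$ and $I(x,\delta)$ has a finite limit as
$\delta\to0$, or $V(x,0)=\infty$ and
\[
\limsup_{\delta\to0}\frac{I(x,\delta)}{\Psi(V(x,\delta))}
=-\liminf_{\delta\to0}\frac{I(x,\delta)}{\Psi(V(x,\delta))}=\sqrt2.
\]
If $v$ has index $\alpha$, the same is true with $S$ in place of $V$ and
\[
K_\alpha=\frac{2^{\alpha+1}\Gamma(\alpha+1)}{\sqrt{\Gamma(2\alpha+1)}}
\]
in place of $\sqrt2$.
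\end{theorem}

If $|u|\le v$, then $S\le\log v$. So for weights of index $\alpha$ the estimate
of \cite{EMM} takes the form $\limsup|I|/\Psi(\log v)\le K_\alpha$, in every
dimension. The next statement shows that $K_0=2$ is the best constant for
\emph{every} weight of index $0$. It also shows that, among log-convex weights,
Theorem \ref{th:gen} holds precisely for the doubling ones.

\begin{proposition}\label{pr:w}
{\rm(a)} If $v$ has index $0$ and $\varepsilon>0$, there is a harmonic $u$ such
that $|u|\le(1+\varepsilon)v$ and $S(x,\delta)/\log v(\delta)\to1$ for almost
every $x$.

{\rm(b)} If $\log v(e^{-t})$ is convex and $v$ is not doubling, there is a
harmonic $u$ such that $|u|\le v$ and, almost everywhere, $V\to\infty$ and
$I/\Psi(V)\to0$.
\end{proposition}

The use of martingales in such questions is classical, see \cite{Ma,BM}. The
Bloch function $H$ of Section 3 is taken from Mozolyako \cite{Mo}, who credits
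the approach to Llorente and Nicolau. For Green's formula on dyadic boxes see
\cite{LN}, and for the variance of Bloch martingales see Ivrii \cite{I}. The new
point in Section 3 is an identity, Lemma \ref{l:id}, which lets us identify the
square function with $V$. In the mean estimates we project a Brownian martingale
onto its exit point, as Gundy and Varopoulos do in \cite{GV}. For the extremal
function, $u_*/L$ imitates the telegraph process \cite{Ka}: it jumps between $1$
and $-1$ at rate $1/2$ in the time $\log L$.

Section 2 contains two auxiliary lemmas. In Section 3 we prove Theorems
\ref{th:gen} and \ref{th:K}(b), and hence \eqref{eq:lil}. The other upper bounds
in Theorems \ref{th:main} and \ref{th:sets} are obtained in Section 4, and $u_*$
is constructed in Section 5. Section 6 deals with Theorem \ref{th:K}(a), and
Section 7 with Proposition \ref{pr:w}.

\section{Preliminaries}

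\subsection{Martingales}
The square function of a martingale $\{M_n,\F_n\}$ is defined by
$s_n^2=\sum_{j=1}^n\E((M_j-M_{j-1})^2|\F_{j-1})$. We use the following known
result, see \cite{St,F}.

\begin{facta}
Let $M_n$ have uniformly bounded increments. Then $M_n$ converges almost
everywhere on $\{s_\infty<\infty\}$, and $\limsup M_n/\Psi(s_n^2)=\sqrt2$ almost
everywhere on $\{s_\infty=\infty\}$.
\end{facta}

In this section and the next, $\F_n$ is generated by the dyadic cubes of side
$2^{-n}$ (generation $n$) in $Q_0=[0,1)^d$, and $\E_Q$ is the mean value over a
cube $Q$. The next lemma is a variant of L\'evy's conditional Borel--Cantelli
lemma.

\begin{lemma}\label{l:comp}
Let $M_n$ be a martingale and let $A_n,B_n$ be non-negative non-decreasing
adapted sequences, all three with uniformly bounded increments. Let $B_n-s_n^2$
be non-decreasing. Suppose that
\begin{equation}\label{eq:comp}
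|\E_Q[(A_\tau-A_m)-(B_\tau-B_m)]|\le CN
\end{equation}
whenever $N\ge1$, $Q$ is a cube of generation $m$, and $\tau\ge m$ is a bounded
stopping time on $Q$ such that $|M_n-M_m|\le N$ for $m\le n<\tau$. Then
$A_n/B_n\to1$ almost everywhere on $\{A_n+B_n\to\infty\}$.
\end{lemma}

\begin{proof}
Fix $N$ and put $Z_n=A_n+B_n$. Let $\tau_0=0$, and let $\tau_{k+1}$ be the first
$n>\tau_k$ for which
\[
(M_n-M_{\tau_k})^2+Z_n-Z_{\tau_k}\ge N^2.
\]
Denote by $\Delta_k$ the increment between $\tau_k$ and $\tau_{k+1}$. It is an
almost everywhere limit if $\tau_k<\tau_{k+1}=\infty$, and is zero if
$\tau_k=\infty$. The variables $\Delta_kM,\Delta_kA,\Delta_kB$ are bounded
uniformly in $k$. By \eqref{eq:comp}, optional stopping and bounded convergence,
\[
|\E(\Delta_kA-\Delta_kB|\F_{\tau_k})|\le CN,\qquad
\E((\Delta_kM)^2-\Delta_kB|\F_{\tau_k})\le0.
\]
On $\{Z_n\to\infty\}$ all $\tau_k$ are finite. The strong law of large numbers
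for bounded martingale differences gives, almost everywhere on this set,
\[
|A_{\tau_k}-B_{\tau_k}|\le CNk+o(k),\qquad
kN^2\le\sum_{j<k}(\Delta_jM)^2+Z_{\tau_k}\le2Z_{\tau_k}+o(k).
\]
Hence $\limsup|A_n-B_n|/Z_n\le2C/N$, and $N$ is arbitrary.
\end{proof}

\subsection{Green's formula}
For a cube $Q$ of generation $m$ and a bounded stopping time $\tau\ge m$ on $Q$,
let $\mathcal R=\{(x,t):x\in Q,\ 2^{-\tau(x)}<t<2^{-m}\}$.

\begin{lemma}\label{l:green}
Let $G$, $g$ and an $\R^d$-valued function $\Phi$ be smooth in $\R^{d+1}_+$.
Suppose that $\Delta G=g+\dv_x\Phi$ and that $t|\nabla G|+t|\Phi|\le N$ in
$\mathcal R$. Then
\[
\Big|\E_Q\Big[G(x,2^{-\tau})-G(x,2^{-m})
-\int_{2^{-\tau}}^{2^{-m}}tg(x,t)\,dt\Big]\Big|\le(4d+2)N.
\]
\end{lemma}

\begin{proof}
We integrate the identity
$\partial_t(G-t\partial_tG)=-tg+\dv_x(t\nabla_xG-t\Phi)$ over $\mathcal R$. The
term $t\partial_tG$ contributes at most $2N|Q|$. The region $\mathcal R$ is the
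box over $Q$ with the boxes over the stopping cubes removed. These cubes are
disjoint, so the vertical part of $\partial\mathcal R$ has area at most $4d|Q|$.
Thus the divergence contributes at most $4dN|Q|$.
\end{proof}

\section{From averages to martingales}

\subsection{Localization}
We begin the proof of Theorem \ref{th:gen}. Let
$\Cone_a(x)=\{(x',y):|x'-x|<ay,\ 0<y<4\}$. The points in question form the union
of the closed sets $\{x:|u|\le jv\text{ in }\Cone_{1/j}(x)\}$. If $x$ is a
density point of the $j$-th set, $(x',y)\in\Cone_a(x)$, and $y$ is small, then
$x'$ is at distance less than $y/j$ from this set. Hence $u/v$ is bounded in
$\Cone_a(x)$ for every $a$.

It is therefore enough to consider a non-empty set
$F=\{x\in Q_0:|u|\le jv\text{ in }\Cone_{9\sqrt d}(x)\}$. In this section the
constants may depend on $j$, $d$ and $v$. Interior estimates and the doubling
condition give
\begin{equation}\label{eq:grad}
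|u|+y|\nabla u|+y^2|\nabla^2u|\lesssim v(y)\quad\text{if }
\operatorname{dist}(x,F)\le2\sqrt d\,y,\ \ y\le2.
\end{equation}
We put $\Omega=\{(x,t):\operatorname{dist}(x,F)\le2\sqrt d\,t,\ 0<t\le1\}$.

\subsection{Two auxiliary functions}

\begin{lemma}\label{l:ker}
Let $p\in\{1,2\}$ and let $\sigma$ be a positive measure on $(0,1]$ with
$\sigma(0,y]\lesssim\omega(y)^p$. Then
\begin{equation}\label{eq:ker}
\int\frac{v(t+y)^p}{t+y}\,d\sigma(y)\lesssim\frac1t,\qquad t>0.
\end{equation}
In $\Omega$, the function $G(x,t)=\int u(x,t+y)^pd\sigma(y)$ satisfies
\[
t|\nabla G|\lesssim1,\qquad
\Big|G(x,t)-\int_t^1u(x,y)^pd\sigma(y)\Big|\lesssim1.
\]
\end{lemma}

\begin{proof}
The interval $(0,t]$ contributes $O(1/t)$ to \eqref{eq:ker}. By doubling,
$(2^kt,2^{k+1}t]$ contributes $O(2^{-k}/t)$. This proves \eqref{eq:ker} and,
with \eqref{eq:grad}, the gradient bound. The part of $G$ with $y\le t$ is
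$O(1)$. For $y>t$ we have
$|u(x,t+y)^p-u(x,y)^p|\lesssim tv(t+y)^p/(t+y)$, and we use \eqref{eq:ker} again.
\end{proof}

Let $\nu$ be the image of $d\omega\times d\omega$ under the map
$(y_1,y_2)\mapsto(y_1+y_2)/2$. Then
$\omega(y)^2\le\nu(0,y]\le\omega(2y)^2$. We define
\[
H(x,t)=\int u(x,t+y)\,d\omega(y),\qquad W(x,t)=\int u(x,t+y)^2d\nu(y).
\]
The function $H$ is harmonic. In $\Omega$ we have
\[
0\le\int_t^1u(x,y)^2d\nu(y)-V(x,t)\lesssim\omega(t)\int_t^1v(y/2)^2d\omega(y)\lesssim1,
\]
and so Lemma \ref{l:ker} yields
\begin{equation}\label{eq:HW}
t|\nabla H|+t|\nabla W|+|H-I|+|W-V|\lesssim1\quad\text{in }\Omega.
\end{equation}

\begin{lemma}\label{l:id}
There is a smooth field $\Phi$ such that $\Delta W-2|\nabla H|^2=\dv_x\Phi$, and
$t|\Phi|\lesssim1$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $y_1<y_2$ and $\bar y=(y_1+y_2)/2$. For $y_1\le s\le\bar y$ put
$f=u(x,t+s)$ and $h=u(x,t+2\bar y-s)$. Both functions are harmonic in $(x,t)$, so
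\[
\partial_s(\nabla f\cdot\nabla h)=\nabla f_t\cdot\nabla h-\nabla f\cdot\nabla h_t
=\dv(f_t\nabla h-h_t\nabla f).
\]
The vertical component of the last field is zero. Integrating in $s$, we get
\begin{multline*}
|\nabla u(x,t+\bar y)|^2-\nabla u(x,t+y_1)\cdot\nabla u(x,t+y_2)\\
=\dv_x\int_{y_1}^{\bar y}(f_t\nabla_xh-h_t\nabla_xf)\,ds.
\end{multline*}
The integral of the left-hand side against $d\omega\times d\omega$ over
$(0,1]^2$ is $\frac12\Delta W-|\nabla H|^2$. Thus the identity holds with
\[
\Phi=4\iint_{y_1<y_2}\int_{y_1}^{\bar y}(f_t\nabla_xh-h_t\nabla_xf)
\,ds\,d\omega(y_1)\,d\omega(y_2).
\]
Here $y_1\le s\le y_2$ and $2\bar y-s\ge y_2/2\ge(s+y_2)/4$. By \eqref{eq:grad},
doubling and \eqref{eq:ker}, in $\Omega$ we have
\[
|\Phi|\lesssim\int_0^1\frac{v(t+s)\,\omega(s)}{t+s}
\int\frac{v(t+s+y_2)}{t+s+y_2}\,d\omega(y_2)\,ds
\lesssim\int_0^1\frac{ds}{(t+s)^2}\le\frac1t.\qedhere
\]
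\end{proof}

\subsection{The martingale and its square function}
Let $Q_n(x)$ be the cube of generation $n$ containing $x$, and let $T(x)$ be the
first $n$ for which $Q_n(x)\cap F=\emptyset$. Then $T=\infty$ on $F$, and
$(x,t)\in\Omega$ when $2^{-T(x)}\le t\le1$, $t>0$. To a function $G(x,t)$ we
assign the adapted sequence
\[
[G]_n(x)=\inf\{G(x',2^{-k}):x'\in Q_k(x)\},\qquad k=\min(n,T(x)).
\]
If $G$ is $H$ or $V$, then by \eqref{eq:HW} this sequence has bounded increments
and $[G]_n(x)=G(x,2^{-k})+O(1)$.

Lemma \ref{l:green} with $G=H$ and $\tau=\min(l,T)$ shows that
\[
|\E([H]_l|\F_n)-[H]_n|\lesssim1,\qquad l\ge n.
\]
By the diagonal process, the limits $M_n=\lim\E([H]_l|\F_n)$ exist for all $n$
along a subsequence of indices $l$. They form a martingale which is constant
after the time $T$, and $|M_n-[H]_n|\lesssim1$. In particular, its increments
are bounded and
\begin{equation}\label{eq:MI}
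|M_n(x)-I(x,\delta)|\lesssim1,\qquad x\in F,\quad 2^{-n-1}\le\delta\le2^{-n}.
\end{equation}

We check \eqref{eq:comp} for $A_n=[V]_n$ and $B_n=s_n^2$. We may assume that $Q$
meets $F$ and that $\tau\le T$. Let $c$ be the value of $M_m$ on $Q$, and let
$G=W-(H-c)^2$. By Lemma \ref{l:id}, $\Delta G=\dv_x\Phi$. In $\mathcal R$ we
have $|H-c|\lesssim N$, and hence $t|\nabla G|\lesssim N$. Moreover,
\[
G(x,2^{-\tau})-G(x,2^{-m})=A_\tau-A_m-(M_\tau-M_m)^2+O(N).
\]
Since $\E_Q(M_\tau-M_m)^2=\E_Q(s_\tau^2-s_m^2)$, Lemma \ref{l:green} gives
\eqref{eq:comp}.

Call two increasing quantities \emph{equivalent} if both are bounded, or if both
tend to infinity and their ratio tends to $1$. By Lemma \ref{l:comp}, $s_n^2(x)$
and $V(x,2^{-n})$ are equivalent for almost every $x\in F$. Now \eqref{eq:MI}
and Theorem A, applied to $\pm M_n$, prove the equalities in Theorem
\ref{th:gen}. They also show that $I(x,\cdot)$ is bounded for almost every
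$x\in F$ with $V(x,0)<\infty$.

\subsection{End of the proof of Theorem \ref{th:gen}}

\begin{lemma}\label{l:g}
Let $\sigma$ be as in Lemma \ref{l:ker} with $p=2$, and put
$k_\sigma(s)=2\int(s-y)_+d\sigma(y)$. For almost every $x\in F$ the integrals
\[
V_\sigma(x,\delta)=\int_\delta^1u(x,y)^2d\sigma(y),\qquad
G_\sigma(x,\delta)=\int_\delta^1|\nabla u(x,s)|^2k_\sigma(s)\,ds
\]
are equivalent as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $W_\sigma(x,t)=\int u(x,t+y)^2d\sigma(y)$. For $(x,\delta)\in\Omega$,
\begin{align*}
\int_\delta^1t\,\Delta W_\sigma(x,t)\,dt
&=2\int_\delta^2|\nabla u(x,s)|^2\int_{\delta<s-y<1}(s-y)\,d\sigma(y)\,ds\\
&=G_\sigma(x,\delta)+O(1).
\end{align*}
Indeed, the range $s>1$ contributes $O(1)$. For $s<1$ the inner integral differs
from $k_\sigma(s)/2$ by $O(\delta\omega(s)^2)$, which produces an error
$O(\delta\int_\delta^1s^{-2}ds)$. Next, $k_\sigma(s)\lesssim s\omega(s)^2$ and
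\eqref{eq:grad} give $t|\nabla G_\sigma|\lesssim1$ in $\Omega$. By Lemma
\ref{l:ker}, and Lemma \ref{l:green} with $G=W_\sigma$ and $\Phi=0$, the
sequences $A_n=[V_\sigma]_n$, $B_n=[G_\sigma]_n$, $M_n=0$ satisfy the hypotheses
of Lemma \ref{l:comp}.
\end{proof}

We can now prove that $I$ converges almost everywhere on
$\{x\in F:V(x,0)<\infty\}$. At almost every point of this set $H$ is bounded in
a cone, by \eqref{eq:HW}. A harmonic function has finite non-tangential limits
almost everywhere on the set where it is non-tangentially bounded
\cite[Ch.~VII]{S}, so $H(x,t)$ converges. Lemma \ref{l:g} with $\sigma=\nu$
gives $\int_0^1|\nabla u(x,s)|^2s\omega(s)^2ds<\infty$. Together with the bound
for $\nabla^2u$, this implies $s|\nabla u(x,s)|=o(v(s))$. Therefore, splitting
the integral as in Lemma \ref{l:ker},
\[
H(x,t)-I(x,t)-\omega(t)u(x,t)
=\int\big(u(x,t+y)-u(x,\max(t,y))\big)\,d\omega(y)\to0.
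\]
Thus $I+\omega u$ has a finite limit. Since $d(vI)=(I+\omega u)\,dv$ and
$v\to\infty$, the function $I$ has the same limit.

Finally, let $v$ have index $\alpha$. We have $S=V_\sigma$ for
$d\sigma=\omega\,d\omega$, and
\[
k_\sigma(s)=\int_0^s\omega(y)^2dy,\qquad
k_\nu(s)=\int_0^{2s}\omega(y)\omega(2s-y)\,dy.
\]
Divide both by $s\omega(s)^2$ and use dominated convergence. As $s\to0$,
\[
\frac{k_\nu(s)}{k_\sigma(s)}\to
(2\alpha+1)\int_0^2\lambda^\alpha(2-\lambda)^\alpha d\lambda=\frac{K_\alpha^2}2.
\]
By Lemma \ref{l:g}, $V$ and $K_\alpha^2S/2$ are equivalent almost everywhere on
$F$. Theorem \ref{th:gen} is proved.

\subsection{The law of the iterated logarithm in the disk}
Let $u\in\K$ and $a_-(\phi)<\infty$. The function $L(r)+2-u$ is positive in the
disk of radius $(1-r)/2$ centered at $re^{i\phi}$. By Harnack's inequality,
$u/L$ is bounded near $e^{i\phi}$ in a Stolz angle. We apply Theorem
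\ref{th:gen} to $u(e^{ix-y})$ and the weight $v(y)=\max(1,L(e^{-y})/\log2)$,
which has index $0$. Here $I=I_u\log2$ and $S=S_u\log^22$, so we obtain the
alternative in Theorem \ref{th:K}(b).

At the points where it holds, $S_u=O(\log L)$ and hence $I_u=o(\log L)$. This
forces $a_\pm\ge0$. The ratio $X=u(re^{i\phi})/L(r)$ satisfies
$(a_+-X)(a_-+X)\ge-o(1)$. Integrating against $d\log L$, we get
\[
S_u\le(a_+a_-+o(1))\log L+(a_+-a_-)I_u=(a_+a_-+o(1))\log L.
\]
This proves Theorem \ref{th:K}(b). Under \eqref{eq:two} we have $a_\pm\le1$, and
\eqref{eq:lil} follows.

\section{Mean estimates}

\subsection{Brownian representation}
Let $Z_\rho$ be the point at which a planar Brownian motion started at $0$ first
leaves the disk $\{|z|\le\rho\}$, and let $Z_1=e^{i\phi}$. Then $u(Z_\rho)$,
$0\le\rho<1$, is a right-continuous martingale, and $\phi$ is uniformly
distributed. By the strong Markov property and rotation invariance,
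$Z_\rho=\rho e^{i(\phi+\eta)}$, where $\eta$ is independent of $\phi$ and its
density is the Poisson kernel $P_\rho$. Consequently
\begin{equation}\label{eq:proj}
\E(u(Z_\rho)|\phi)=u(\rho^2e^{i\phi}).
\end{equation}

\begin{lemma}\label{l:super}
Let $X_s$ and $g_s$, $s\ge0$, be right-continuous adapted processes, uniformly
bounded on bounded intervals, and let $e^sX_s$ be a martingale. If $c\in\R$ and
$(1+cX_s)g_s\le cX_s$, then $(1+cX_s)\exp\int_0^sg$ is a supermartingale.
\end{lemma}

\begin{proof}
We have $dX_s=-X_s\,ds+e^{-s}d(e^sX_s)$. By the product rule, the drift of the
process is $((1+cX_s)g_s-cX_s)\exp\int_0^sg\le0$.
\end{proof}

\subsection{Quadratic and exponential means}
Let $u$ satisfy \eqref{eq:two}. Put $U_t=u(Z_{\sqrt r})$, where $t=L(r)$. Then
$|U_t|\le t+2$, and by \eqref{eq:proj}
\[
I_u(R,\phi)=\E\Big(\int_{\log2}^{L(R)}U_t\,\frac{dt}{t^2}\,\Big|\,\phi\Big).
\]
For $t\le t'$ we have $\E U_tU_{t'}=\E U_t^2\le(t+2)^2$. Jensen's inequality gives
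\[
\E I_u^2\le2\int_{\log2}^{L(R)}\frac{(t+2)^2}{t^3}\,dt\le2\log L(R)+C,
\]
which is \eqref{eq:mean}.

Next let $t+2=2e^s$, $X_s=U_t/(t+2)$ and $J_s=\int_0^sX$. Then $|X_s|\le1$, and
$e^sX_s$ is a martingale. Since $(t+2)(t^{-2}-(t+2)^{-2})$ is integrable at
infinity,
\[
I_u(R,\phi)=\E(J_s|\phi)+O(1),\qquad 2e^s=L(R)+2.
\]
Let $\lambda\ne0$, $\Lambda=\Lambda(\lambda)$ and $c=\Lambda/\lambda$. From
$\Lambda^2+\Lambda=\lambda^2$ we get $|c|<1$ and
\[
(1+cX)(\lambda X-\Lambda)-cX=\Lambda(X^2-1)\le0.
\]
Lemma \ref{l:super} yields
$\E e^{\lambda J_s}\le\frac{1+|c|}{1-|c|}e^{\Lambda s}$. Now \eqref{eq:exp}
follows from Jensen's inequality.

\subsection{Exceptional sets}
A calculation gives $\beta(a)=\sup_{\lambda>0}(\lambda a-\Lambda(\lambda))$. For
$\beta<\beta(a)$ choose $\lambda>0$ and $a'<a$ such that
$\gamma=\lambda a'-\Lambda(\lambda)>\beta$. Let $L(R_n)=e^n$. The function $I_u$
changes by $O(1)$ between $R_n$ and $R_{n+1}$. Hence each $\phi\in E_a(u)$
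satisfies $I_u(R_n,\phi)\ge a'n$ for infinitely many $n$. The gradient estimate
for $u$ implies
\begin{equation}\label{eq:osc}
|\partial_\phi I_u(R,\phi)|\lesssim(1-R)^{-1}.
\end{equation}
Divide the unit circle $\T$ into equal arcs of length $\simeq1-R_n$, and keep
those on which $\sup I_u(R_n,\cdot)\ge a'n$. By \eqref{eq:osc} and
\eqref{eq:exp}, their total length is $O(e^{-\gamma n})$. The sum of the gauge
function over these arcs is therefore $O(e^{(\beta-\gamma)n})$. This is summable
in $n$, so $\Hm_\beta(E_a(u))=0$.

\section{Sharpness: Example}

\subsection{Construction}
In this section the length of $\T$ is normalized to be $1$. Fix a large constant
$c\ge6$. For $k\ge0$ let $q_k$ be the least multiple of $k+2$ which is at least
$e^{2k+c}$. The circle is the only arc of generation $0$, and each arc of
generation $k$ is divided into $q_k$ equal half-open children. Let $\ell_k$ be
the length of the arcs of generation $k$, let $\F_k$ be the algebra they
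generate, and let $Q_k(\phi)$ be the one containing $\phi$. Put $h_k=k(k+1)$.
Then
\[
L_k:=\log(1/\ell_k)=k^2+(c-1)k+O(1),\qquad L_k\ge h_{k+1}\quad(k\ge1).
\]

Let $X_0=1$. In each arc of generation $k$, set $X_{k+1}=-X_k$ on every
$(k+2)$-th child (a \emph{switch}), and $X_{k+1}=X_k$ on the other children. Put
$F_k=h_kX_k$ and $D_k=F_{k+1}-F_k$. Since $h_{k+1}k/(k+2)=h_k$, the function
$D_k$ has mean zero on each successive group of $k+2$ children. Its primitive is
$O(h_{k+1}\ell_{k+1})$. Integrating by parts, we obtain
\begin{equation}\label{eq:PD}
|P_r*D_k|\le C_0h_{k+1}\ell_{k+1}/y,\qquad y=1-r,
\end{equation}
with an absolute constant $C_0$. We define
\[
u_*(re^{i\phi})=\sum_{k\ge0}(P_r*D_k)(\phi).
\]
If $c$ is large and $\ell_{k+1}<y\le\ell_k$, then
\begin{equation}\label{eq:tail}
|u_*-P_r*F_{k+1}|\le C_0\sum_{j>k}h_{j+1}/q_j\le\tfrac12.
\end{equation}
For $k\ge1$ this gives $|u_*|\le h_{k+1}+\frac12\le L(r)+1$. For $k=0$ it gives
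$|u_*|\le\min(2,2C_0\ell_1/y)+\frac12$. This is less than $3$, and for large $c$
it is at most $1$ when $y\ge e^{-2}$. Thus $u_*$ is harmonic and satisfies
\eqref{eq:two}.

\subsection{Approximation of the average}
Let $d_k(\phi)$ be the distance from $\phi$ to the endpoints of $Q_k(\phi)$, and
put
\[
\Xi(\phi)=\sum_{k\ge1}\frac1{k^2}\log\frac{\ell_k}{d_k(\phi)},\qquad
Y_n=\sum_{k<n}\frac{2X_k}{k+2}.
\]
The logarithms here are identically distributed, so $\Xi\in L^2(\T)$.

\begin{lemma}\label{l:Y}
Let $n\ge1$ and $\ell_{n+1}<1-R\le\ell_n$. Then $\log L(R)=2\log n+O(1)$ and
$|I_{u_*}(R,\phi)-Y_n(\phi)|\lesssim\Xi(\phi)$.
\end{lemma}

\begin{proof}
The first statement is clear. Let $k\ge1$ and $\ell_{k+1}<y\le\ell_k$. Since
$F_k$ is constant on $Q_k(\phi)$, relations \eqref{eq:PD} and \eqref{eq:tail}
give
\[
|u_*(re^{i\phi})-F_k(\phi)|\lesssim k^2\min(1,y/d_k)+k^2\ell_{k+1}/y+1.
\]
In this range $L(r)\simeq k^2$. So the integral of the right-hand side against
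$dy/(yL^2)$ is $O(k^{-2}\log(\ell_k/d_k))$. The integral of $F_k(\phi)$ equals
\[
h_kX_k(L_k^{-1}-L_{k+1}^{-1})=\frac{2X_k}{k+2}+O(k^{-2}).
\]
We sum over $1\le k<n$. The two remaining ranges of $y$ contribute $O(1)$.
\end{proof}

The sequence $X_n+Y_n$ is a martingale with bounded increments, and
\[
s_n^2=\sum_{k<n}\Big(1-\frac{k^2}{(k+2)^2}\Big)=4\log n+O(1)=2\log L(R)+O(1).
\]
By Theorem A and Lemma \ref{l:Y}, $u_*$ gives equality in \eqref{eq:lil} almost
everywhere. The $L^2(\T)$-norm of $I_{u_*}(R,\cdot)$ is $s_n+O(1)$, so
\eqref{eq:mean} is asymptotically attained.

\subsection{Change of measure}
We now apply Cram\'er's exponential tilting to the switches. Let $\theta_k$ be a
monotone sequence such that
\[
\theta_0=0,\qquad e^{|\theta_k|}\le(k+2)/2,\qquad e^{|\theta_k|}=O(\log\log k).
\]
We define a probability measure $m$ on $\T$ as follows. In an arc of generation
$k$, the children with a switch share equally the proportion
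$p_k=e^{-\theta_kX_k}/(k+2)$ of its mass. The other children share equally the
rest.

\begin{lemma}\label{l:m}
For $m$-almost every $\phi$ we have $\Xi(\phi)<\infty$ and
\begin{equation}\label{eq:dens}
\log\frac{m(Q_n(\phi))}{\ell_n}
=\sum_{k<n}\frac{1-\cosh\theta_k+X_k\sinh\theta_k}{k+2}+O_\phi(1+|\theta_n|).
\end{equation}
\end{lemma}

\begin{proof}
Each child receives the proportion $O(q_k^{-1}\log k)$ of the mass of its parent.
Hence $m\{d_k<\ell_k/k^2\}=O(k^{-2}\log k)$, and the Borel--Cantelli lemma gives
$\Xi<\infty$.

The $k$-th term of the sum in \eqref{eq:dens} equals $(k+2)^{-1}-p_k$. A step
without a switch contributes
\[
\log(1-p_k)-\log\big(1-(k+2)^{-1}\big)=(k+2)^{-1}-p_k+O(k^{-3/2})
\]
to the left-hand side. A switch contributes $-\theta_kX_k$. The latter
contributions alternate in sign and increase in modulus, so their sum is at most
$|\theta_n|$ in modulus. Finally, the sum of $(k+2)^{-1}+p_k$ over all switches
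has finite expectation with respect to $m$.
\end{proof}

\noindent\emph{Sharpness of \eqref{eq:exp}.} Let $\sinh\theta=2\lambda$, so that
$\cosh\theta=1+2\Lambda$. Take $\theta_k=\theta$ for large $k$, and $\theta_k=0$
for the other $k$. Lemmas \ref{l:Y} and \ref{l:m} give a set $G$ with
$m(G)\ge1/2$ such that, uniformly in $\phi\in G$ and $n\ge1$,
\[
m(Q_n(\phi))\lesssim\ell_nL_n^{-\Lambda}\exp(\lambda I_{u_*}(1-\ell_n,\phi)).
\]
We sum over the arcs which meet $G$ and use \eqref{eq:osc}. This yields
$\int e^{\lambda I_{u_*}}\gtrsim L(R)^\Lambda$ for $R=1-\ell_n$. Between
consecutive values of this form both sides change by bounded factors. The proof
of Theorem \ref{th:main} is complete.

\medskip
\noindent\emph{The critical Hausdorff measure.} Let $0<a\le1$. For large $k$
define $\theta_k>0$ by
\[
\frac1{\cosh\theta_k}=\sqrt{1-a^2}+\frac1{\log\log k},
\]
and let $\theta_k=0$ for the other $k$. Then $\tanh\theta_k\to a$. With respect
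to $m$, the functions
\[
\eta_k=X_{k+1}-X_k+\frac{2(X_k\cosh\theta_k-\sinh\theta_k)}{k+2}
\]
are martingale differences with variances $O(k^{-1}\log\log k)$. Let $c_k$ be a
bounded monotone sequence. The series $\sum_{k\ge2}c_k\eta_k(\log k)^{-2/3}$
converges $m$-almost everywhere. Also $\sum_{k<n}c_k(X_{k+1}-X_k)=O(1)$, by
summation by parts. Kronecker's lemma now gives
\[
\sum_{k<n}c_k\,\frac{X_k\cosh\theta_k-\sinh\theta_k}{k+2}=o\big((\log n)^{2/3}\big)
\qquad m\text{-almost everywhere}.
\]
Taking $c_k=1/\cosh\theta_k$, we get $Y_n=(2a+o(1))\log n$. Thus
$m(E_a(u_*))=1$. Taking $c_k=\tanh\theta_k$ and using \eqref{eq:dens}, we get
\[
\log\frac{m(Q_n(\phi))}{\ell_n}
=\sum_{k<n}\frac{1-1/\cosh\theta_k}{k+2}+o\big((\log n)^{2/3}\big).
\]
Since $1-1/\cosh\theta_k=2\beta(a)-1/\log\log k$, it follows that
$m(Q_n(\phi))=o(\ell_nL_n^{\beta(a)})$.

By Egorov's theorem, this estimate is uniform on a set $G\subset E_a(u_*)$ with
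$m(G)\ge1/2$. An arc $J$ with $\ell_n\le|J|<\ell_{n-1}$ meets at most
$3|J|/\ell_n$ arcs of generation $n$, and $L_n\simeq\log(1/|J|)$. Therefore
\[
m(J\cap G)=o\big(|J|(\log(1/|J|))^{\beta(a)}\big)
\]
uniformly as $|J|\to0$. Hence $\Hm_{\beta(a)}(G)=\infty$, and Theorem
\ref{th:sets} is proved.

\section{The one-sided condition}

Here we prove Theorem \ref{th:K}(a). Let $u\in\K$. We keep the notation of
Section 4.1 and write $t=L(r)$. The constants may depend on $u(0)$.

\subsection{Comparison with the Brownian path}

\begin{lemma}\label{l:path}
Almost surely
\[
\int_1^\infty\Big(\frac{|u(Z_r)-u(re^{i\phi})|}{t^2}
+\frac{|u(Z_r)^2-u(re^{i\phi})^2|}{t^3}\Big)dt<\infty.
\]
\end{lemma}

\begin{proof}
Consider the range $T\le t\le2T$, where $T=2^j$, and let $L(\rho)=3T$. In the
disk $|z|\le\rho$ the function $w=5-u/T$ is harmonic, $w\ge1$, and
$w(0)\lesssim1$. We use Doob's inequality and the weak type estimate for the
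radial maximal function. Outside an event $\mathcal B_j$ of probability
$O(T^{-1/10})$, both $w(Z_r)$ and $w(re^{i\phi})$ are at most $T^{1/10}$ for all
$r<\rho$.

Let $f=\log w$. Then $f\ge0$ and $\Delta f=-|\nabla f|^2$. Green's formula gives
\[
\int_{|z|<\rho}|\nabla f|^2\log\frac\rho{|z|}\,dA\le2\pi f(0)\lesssim1.
\]
Hence $\gamma(t)=(1-r)\|\partial_\phi f(re^{i\phi})\|_{L^2(\T)}$ satisfies
$\int_T^{2T}\gamma^2dt\lesssim1$. Put $\xi_t=\min(1,|f(Z_r)-f(re^{i\phi})|)$.
Since $P_r(\eta)\lesssim(1-r)/\eta^2$,
\[
\E\xi_t^2\lesssim\int_{-\pi}^\pi
\min\Big(1,\frac{\eta^2\gamma(t)^2}{(1-r)^2}\Big)\frac{1-r}{\eta^2}\,d\eta
\lesssim\gamma(t).
\]
By H\"older's inequality, $T^{-1}\int_T^{2T}\E\xi_t\,dt\lesssim T^{-1/4}$.

Outside $\mathcal B_j$ the integrand in the lemma is $O(T^{1/5}\xi_t/T)$. So its
integral over $[T,2T]$, restricted to the complement of $\mathcal B_j$, has
expectation $O(T^{-1/20})$. These bounds are summable in $j$, and almost surely
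only finitely many $\mathcal B_j$ occur.
\end{proof}

\subsection{Estimate from below}
For $t=e^s\ge1$ put $X_s=u(Z_r)/t$, $J_s=\int_0^sX$ and $\Sigma_s=\int_0^sX^2$.
By Lemma \ref{l:path}, the differences $J_s-I_u(r,\phi)$ and
$\Sigma_s-S_u(r,\phi)$ are almost surely bounded.

Let $0<\lambda<1/4$ and $g=-\lambda X-\lambda^2X^2/(1-2\lambda)$. Since $X\le2$,
we have $1-\lambda X\ge1-2\lambda>1/2$ and
\[
(1-\lambda X)g+\lambda X=\lambda^2X^2\Big(1-\frac{1-\lambda X}{1-2\lambda}\Big)\le0.
\]
Lemma \ref{l:super} with $c=-\lambda$ and the maximal inequality for positive
supermartingales give
\[
\mathrm P\Big(\sup_s\Big(-\lambda J_s-\frac{\lambda^2\Sigma_s}{1-2\lambda}\Big)>x\Big)
\lesssim e^{-x}.
\]
In particular, $J_s$ is almost surely bounded from below on
$\{\Sigma_\infty<\infty\}$.

Now fix $q>1$ and take $x=q\log k$, $\lambda=(xq^{-k})^{1/2}$. By the
Borel--Cantelli lemma, almost surely for all large $k$,
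\[
-J_s\le(2+o(1))\sqrt{q^{k+1}\log k}\qquad\text{whenever }\Sigma_s\le q^k.
\]
Choosing $k$ with $q^{k-1}<\Sigma_s\le q^k$, we obtain
$\liminf J_s/\Psi(\Sigma_s)\ge-2q$ on $\{\Sigma_\infty=\infty\}$. It remains to
let $q\searrow1$.

\section{Other weights: Examples}

We prove Proposition \ref{pr:w}. It suffices to consider $d=1$. Here $P_y$ is
the Poisson kernel of the half-plane.

\subsection{Weights of index zero}
Let $\psi(t)=\log v(2^{-t})$, so that $\psi(t+1)-\psi(t)\to0$. Divide
$[0,\infty)$ into consecutive intervals of lengths $2m_k^2$. Here the integers
$m_k$ increase to infinity so slowly that the increments of $\psi$ on these
intervals tend to zero. In the $k$-th interval choose a subinterval
$[t_k-m_k,t_k+m_k]$, with integer $t_k$, which carries at most the proportion
$1/m_k$ of the increment. Put $\ell_k=2^{-t_k}$ and $h_k=v(\ell_k)$. Then
$h_{k+1}/h_k\to1$ and $\ell_{k+1}/\ell_k\le4^{-m_k}$.

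Start with $F_{k_0}=0$, where $k_0$ is large. On each dyadic interval of length
$\ell_k$ we single out one dyadic child of length $\ell_{k+1}$. We let $F_{k+1}$
equal $h_{k+1}$ to the left of this child, $-h_{k+1}$ to the right of it, and a
constant from $[-h_{k+1},h_{k+1}]$ on it. The child and the constant are chosen
so that $D_k=F_{k+1}-F_k$ has mean zero on the interval. Then
$|P_y*D_k|\lesssim h_k\ell_k/y$. Let $u=\sum_{k\ge k_0}P_y*D_k$.

For $\ell_{k+1}<y\le\ell_k$ we have $u=P_y*F_{k+2}+o(h_k)$, and hence
$|u|\le(1+o(1))v(y)$. For $y>\ell_{k_0}$ the same estimates give
\[
|u|\le h_{k_0}\min(1+o(1),C\ell_{k_0}/y)\le(1+o(1))v(y),\qquad k_0\to\infty.
\]
Here we used that $v$ has index $0$, which implies
$v(y)\gtrsim h_{k_0}(\ell_{k_0}/y)^{1/2}$. Thus $|u|\le(1+\varepsilon)v$ if
$k_0$ is large.

Call $k$ \emph{bad} for $x$ if the child containing $x$ is within $\ell_k/m_k$
of the singled out child or of an endpoint of the parent. If $k$ is not bad and
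$2^{m_{k+1}}\ell_{k+1}\le y\le2^{-m_k}\ell_k$, then
\[
|u(x,y)|=|(P_y*F_{k+1})(x)|+o(h_k)=(1+o(1))v(y).
\]
The conditional probability that $k$ is bad is $O(1/m_k)$. By the strong law for
martingale differences, the sum of $\psi(t_{k+1})-\psi(t_k)$ over the bad
$k\le n$ is $o(\psi(t_n))$ almost everywhere. The total increment of $\psi$ on
the intervals $[t_k-m_k,t_k+m_k]$, $k\le n$, is also $o(\psi(t_n))$. Since
$S=\int(u/v)^2d\psi$, statement (a) follows.

\subsection{Non-doubling weights}
Now let $\psi(t)=\log v(e^{-t})$. It is convex, and its right derivative $\psi'$
tends to infinity. For real $n>0$ put $\kappa_n=\max_ye^{-ny}\omega(y)$. We
claim that
\begin{equation}\label{eq:kappa}
\limsup_{n\to\infty}\kappa_n^{-1}\int_0^1e^{-ny}d\omega(y)=\infty.
\end{equation}
Given $A\ge1$, there is $t_0$ such that $b=\psi'(t_0)\ge A^2$ and
$\psi'(t_0+A/b)\le b(1+1/A)$. Otherwise, iteration of $t\mapsto t+A/\psi'(t)$
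would make $\psi'$ unbounded on a bounded interval. Take $n=be^{t_0}$. The
convex function $g(t)=ne^{-t}+\psi(t)$ attains its minimum $-\log\kappa_n$ at
$t_0$. On $[t_0,t_0+A/b]$ we have $g'\le b/A+A$, and so $g\le g(t_0)+2$ there.
Therefore
\[
\int_0^1e^{-ny}d\omega\ge\int_0^1ne^{-ny}\omega(y)\,dy
=\int_0^\infty ne^{-t-g(t)}dt\ge e^{-3}A\kappa_n,
\]
which proves \eqref{eq:kappa}.

We look for $u$ in the form
$u=\sum_{k\ge1}2^{-k}\kappa_{n_k}^{-1}e^{-n_ky}\cos n_kx$. Then $|u|\le v$ and
$I(x,\delta)=\sum b_k(\delta)\cos n_kx$, where $b_k\ge0$ are non-increasing. When
we expand the square in $V$, the diagonal terms are exactly
$b_k(\delta)^2\cos^2n_kx$.

As $n\to\infty$, the functions $\kappa_n^{-1}e^{-ny}\le v(y)$ tend to zero
pointwise. Also $v(\frac{y_1+y_2}2)\le(v(y_1)v(y_2))^{1/2}$, which is integrable
against $d\omega\times d\omega$. By dominated convergence and \eqref{eq:kappa},
we can choose $n_k\nearrow\infty$ and $\delta_k\searrow0$ inductively so that
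\begin{gather*}
b_k(\delta_{k-1})\le2^{-k},\qquad b_k(\delta_k)\ge\exp\exp(k^2),\\
\Big|V(x,\delta)-\sum_kb_k(\delta)^2\cos^2n_kx\Big|\le1.
\end{gather*}
For almost every $x$ we have $|\cos n_kx|\ge k^{-2}$ for all large $k$. If
$\delta_{k+1}\le\delta\le\delta_k$, it follows that $\log\log V\gtrsim k^2$,
while $|I|\le\sqrt{(k+1)(V+1)}+1$. This proves statement (b).

\subsection{Concluding remark}
For weights of index $\alpha>0$, the constant $K_\alpha$ is exact in the
normalization $\Psi(S)$. We do not claim that it is the best constant in the
normalization $\Psi(\log v)$. Theorem \ref{th:gen} reduces that question to the
size of the vertical means of $(u/v)^2$ under the condition $|u|\le v$, which we
have not determined. We have also not considered sharp constants for the
Lipschitz domains of \cite{Mo}.

\end{document}
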